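# Transition Temperature of Josephson-Coupled Thin Films with Vortex Strings and Independent Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superconducting transition temperature $T_c(n)$ of a film of $n$ Josephson-coupled layers is studied in the lattice phase model with stiffness $J$, interlayer coupling $J_\perp$ and vortex core energy $E_c$. With $T_0=\pi J/2$, $E=E_c/T_0$ and $\Lambda=\ln(J/J_\perp)$, we prove that
$$\frac{T_c(n)}{T_0}-\min\Big\{n,\ \frac{8(E+\Lambda)}{E+8\Lambda}\Big\}\to0$$
when $E$ and $\Lambda$ tend to infinity in any ratio. Below the transition, the phase correlation decays as a power whose exponent tends to the vortex-string value $T/2\pi nJ$. Above it, the decay is faster than any power. The renormalization-group equations for independent vortices and for vortex strings are derived as inequalities, with no assumption on the shape of the vortex lines. It is shown that the unbinding of strings fixes $T_c$ only up to a critical thickness of at most eight layers. In thicker films $T_c$ is fixed by the independent vortices.

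## I. Introduction

The Kosterlitz-Thouless (KT) transition [1] of a single superconducting layer is the unbinding of vortex pairs. Hikami and Tsuneto [2] pointed out that, in coupled layers, pairs lying in one layer compete with vortex lines crossing many layers. Matsuda *et al.* [3] explained the growth of $T_c$ with film thickness by strings which thread the whole film.

Ota, Tsukada, Terasaki and Uchinokura [4] took both excitations into account. They joined renormalization-group (RG) equations for independent vortices at short distances to those for strings at long distances. From a numerical solution they concluded that the transition takes place in the string region. Their $T_c(n)$ contains a dielectric factor which must be read from this solution. It also rests on an assumed $r^2$ interlayer energy which is not renormalized, although the energy of a distant pair is linear in $r$ [5].

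For the infinite stack, the Josephson coupling becomes irrelevant at $8T_0$ if vortices are neglected [6]. Horovitz [7] compared the vortex and Josephson lengths in a perturbative RG and obtained a $T_c$ between $T_0$ and $8T_0$. His value is the second entry of the minimum above. The role of the core energy was analyzed further in Ref. [8]. Finite stacks have been treated by an approximate duality [9], and recent simulations support unbinding of strings in the bilayer [10].

Sharp rigorous results have concerned a single layer. The KT phase was constructed by Fröhlich and Spencer [11], and up to its threshold at small fugacity by Marchetti and Klein [12]. The critical exponent and the essential singularity of the planar XY model were obtained in 2026 [13]. For a film, the only general bounds known to us place $T_c(n)$ between the values for one layer and for $n$ rigidly locked layers. These differ by a factor $n$.

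In this paper, we close this gap for dilute vortices, for every $n$ and for every ratio of the two large parameters. Both branches of $T_c(n)$ are proved, as is the power law below $T_c$. None of the single-layer theorems is needed.

The model and the result are stated in Sec. II. Section III gives correlation inequalities, and Sec. IV uses them to prove phase locking in a region without vortices. The RG inequalities are derived in Sec. V and applied in Sec. VI. Section VII contains the discussion and the conclusion.

## II. Model and Transition Temperature

We set $k_B=1$. Each site $x$ of the square lattice carries phases $\theta_x=(\theta_{x,1},\dots,\theta_{x,n})$, and each bond $e$ carries $m_e\in\mathbb Z^n$. The phase gradient is $\omega=d\theta-2\pi m$, and the vorticity of a plaquette $f$ is $q_f=(dm)_f$. The energy is the Villain form with a core term [14],
$$H=\frac J2\sum_e|\omega_e|^2+E_c\sum_f|q_f|^2-J_\perp\sum_x\sum_{k=1}^{n-1}\cos(\theta_{x,k}-\theta_{x,k+1}).\tag1$$
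An independent vortex has $q=e_k$, and a straight string has $q=(1,\dots,1)$. We write
$$\tau=T/T_0,\qquad K=J/T,\qquad y=e^{-E_c/T},\qquad g=J_\perp/T .$$

Let $G(x)$ be the limit of $\langle\cos(\theta_{0,1}-\theta_{x,1})\rangle$ in growing squares with free boundary. By Lemma 1 below, this limit exists and decreases with $T$. We define $T_c(n)$ as the supremum of the temperatures at which $\sum_xG(x)=\infty$.

**Theorem.** Fix $n\ge2$ and $\tau>0$. Consider a sequence of parameters with $E\to\infty$, $\Lambda$ bounded below, and $\Lambda/E\to s\in[0,\infty]$. Put
$$n^*=\frac{8(1+s)}{1+8s}\in[1,8].$$

(a) Let $\tau<\min(n,n^*)$ and $\delta>0$. For all late members of the sequence there are $c,C>0$ such that
$$c\,|x|^{-\tau/4n-\delta}\le G(x)\le C|x|^{-\tau/4n}\qquad(x\neq0).$$

(b) If $\tau>n$, then $G$ decays faster than any power. This holds for all $E_c$ and $J_\perp$.

(c) If $\tau>n^*$ and $\Lambda\to\infty$, then $G$ decays faster than any power for all late members.

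The formula in the abstract follows by taking subsequences. Parts (a) and (b) also show that, for $n\le8$, $T_c(n)\to nT_0$ as $E_c\to\infty$ at any fixed $J_\perp>0$.

The number $n^*$ has a simple meaning. For $1<\tau<8$, independent vortices proliferate at the length $y^{-1/(2-2/\tau)}$, and the layers lock at the length $g^{-1/(2-\tau/4)}$. The second length is the shorter one when $\tau<n^*$.

We now put the film and its dual into a common form. Define
$$V_w(\psi)=\sum_{P\in\mathbb Z}w^{P^2}e^{iP\psi},\qquad 0<w<1 .$$
We regard $e^{g\cos\psi}$ as the limit of $V_{g/2N}(\psi)^N$ for $N\to\infty$. No estimate below depends on $N$.

A *phase model* has $n$ phases with bond weight $e^{-\kappa|\omega|^2/2}$. Its vorticity lies in a lattice $M\subset\mathbb Z^n$ and has weight $W(q)$, where $W(0)=1$ and $\sum_{q\ne0}W(q)\le p/2$. At each site there is a factor $V_w(a\cdot\theta_x)$ for every vector $a$ in a set $\mathcal A$. The three relevant exponents are
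$$\Delta_v=\pi\kappa\min_{q\in M\setminus0}|q|^2,\qquad \Delta_c=\frac{|a|^2}{4\pi\kappa},\qquad \Delta_s=\pi\kappa\min_{q\in M\setminus 0,\ q\perp\mathcal A}|q|^2 .$$
By Lemma 2 below, $G$ is bounded below by the correlation of the phase model in the first row of Table I.

For the dual we Fourier transform each factor of $e^{-H/T}$. This introduces a real current $b_e$ with weight $e^{-|b_e|^2/2K}$, angles $\varphi_{f,k}$ with weight $V_y$, and integer Josephson currents $P_{x,k}$. The sum over $m$ makes $2\pi b$ congruent modulo $2\pi$ to the gradient of $\varphi$. The integral over $\theta$ fixes the divergence of $b$ to be $\sum_kP_{x,k}(e_k-e_{k+1})$, up to sign. Hence $\varphi$ is a phase model on the dual lattice, whose vortices are the Josephson currents. In it, $G(x)$ is the relative weight of extra vorticities $e_1$ at $0$ and $-e_1$ at $x$.

**Table I.** Parameters of the two phase models. Here $c$ and $C$ depend only on $n$, and $g$ is small in the second row.

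| | $\kappa$ | $M$ | $\mathcal A$ | $p$ | $w$ | $\Delta_v$ | $\Delta_c$ | $\Delta_s$ |
|---|---|---|---|---|---|---|---|---|
| film | $K$ | $\mathbb Z^n$ | $\{e_k-e_{k+1}\}$ | $Cy$ | $c\min(g,1)$ | $2/\tau$ | $\tau/4$ | $2n/\tau$ |
| dual | $1/4\pi^2K$ | $\{\sum_k q_k=0\}$ | $\{e_k\}$ | $Cg$ | $y$ | $\tau/4$ | $2/\tau$ | $\infty$ |

## III. Correlation Inequalities

A *Gaussian model* is a closed subgroup $\Gamma$ of a Euclidean space, with weight $e^{-A(u)/2}$ for a nonnegative quadratic form $A$. Angles are lifted to real variables. If $A$ is degenerate, we add $\varepsilon|u|^2$ and let $\varepsilon\downarrow0$. By Poisson summation, $V_w(\psi)$ is a Gaussian weight for an extra real variable congruent to $\psi$. Thus the film and its dual are Gaussian models.

For a linear functional $t$, put $\chi(t)=\langle\cos t(u)\rangle$ and $\mathcal L(t)=\langle\cosh t(u)\rangle$. Let $Z(x,t)$ be the integral of $e^{-A(u)/2+it(u)}$ over the coset $\Gamma+x$. Passing to the sum and the difference of two copies gives
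$$Z(x,t)Z(x',t')=\sum_{c\in\Gamma/2\Gamma}h_c(x+x',t+t')\,h_c(x-x',t-t').$$
Here $h_c(x,t)$ is a constant times the integral of $e^{-A(u)/4+it(u)/2}$ over $2\Gamma+c+x$.

The number $h_c(0,t)$ is real for real or imaginary $t$. Taking $t'=0$ shows that $\chi\ge0$, and the Cauchy-Schwarz inequality gives
$$\chi(t+t')\chi(t-t')\ge\chi(t)^2\chi(t')^2,\tag2$$
and the same for $\mathcal L$. This is the inequality of Regev and Stephens-Davidowitz [15]. It implies
$$\chi(t+t')+\chi(t-t')\ge2\chi(t)\chi(t'),\qquad \chi(Pt)\ge\chi(t)^{P^2}\quad(P\in\mathbb Z),\tag3$$
$$\chi(t)\ge e^{-\operatorname{Var}t/2},\qquad \mathcal L(t)\ge e^{\operatorname{Var}t/2}.\tag4$$

For real $t$ we have $Z(x,0)Z(0,t)=\sum_c|h_c(x,t)|^2$ and $Z(x,t)Z(0,0)=\sum_ch_c(x,t)^2$. Poisson summation gives $Z(x,0)\le Z(0,0)$. Therefore
$$|Z(x,t)|\le Z(x,0)\chi(t)\le Z(0,t).\tag5$$
Equations (3) and (5) are analogues of the rotor inequalities of Ref. [16].

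**Lemma 1 (comparison).** Let $\Phi:\Gamma\to\Gamma'$ be a continuous homomorphism with $A'(\Phi u)\le A(u)$. Then $\chi_\Gamma(t\circ\Phi)\ge\chi_{\Gamma'}(t)$. For $\mathcal L$ and for the variance the inequality is reversed.

*Proof.* Expand the first inequality of (3) to second order in $t'$. It shows that $\cos t(u)$ and $t'(u)^2$ are negatively correlated, so adding a square to $A$ raises $\chi$. In the same way it lowers $\mathcal L$.

Passing to a closed subgroup has the same effect. Indeed, a constraint $l(u)=0$ or $l(u)\in\mathbb Z$ is reached by adding $\lambda l^2$, or $\lambda(l-m)^2$ with a summed integer $m$, and letting $\lambda\to\infty$.

Finally, $\Gamma$ is the graph of $\Phi$ inside the product $\Gamma\times\Gamma'$ with form $(A-A'\circ\Phi)\oplus A'$. ∎

Thus $\chi$ decreases when we delete bonds, drop couplings, relax constraints, or cut a region into independent pieces. For a flow $F$ on the bonds, write $F\cdot\omega=\sum_eF_e\omega_e$ and $\|F\|^2=\sum_eF_e^2$. Dropping all constraints shows that $\mathcal L$ and the variance of each component of $F\cdot\omega$ are bounded by those of a normal variable of variance $\|F\|^2/\kappa$.

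**Lemma 2 (replacement).** Let an angle $Y$ of an auxiliary Gaussian model be tied to an angle $\Theta$ of the main model by $Y\equiv\Theta$. Replacing the auxiliary model by $V_v(\Theta)$, with $v\le\langle\cos Y\rangle/3$, lowers every $\chi$ of the main model. Here $\langle\cos Y\rangle$ is taken in the auxiliary model alone.

*Proof.* The auxiliary model gives the weight $U(\Theta)=\sum_P\langle\cos PY\rangle e^{iP\Theta}$. By (3), $\Psi(P)=v^{P^2}/\langle\cos PY\rangle\le3^{-P^2}$. Hence $\sum_{P\ne0}\Psi(P)<1=\Psi(0)$, and $\Psi$ is the Fourier transform of a probability measure. So $V_v$ is a mixture of translates of $U$. Each translate corresponds to a coset of the original model, and (5) applies. ∎

**Lemma 3 (thinning).** Multiply a Gaussian weight by $\prod_XW_X(q_X)$, where the $q_X$ are lattice-valued linear functionals. Suppose that each $W_X$ is even and nonnegative, with $W_X(0)=1$ and $\sum_{q\ne0}W_X(q)\le\rho<1/2$. Then
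$$\chi(t)\ge\mathbb E\,\chi_S(t).$$
The random set $S$ contains each $X$ independently with probability $2\rho$. The model $\chi_S$ has no factors $W_X$, and it has $q_X=0$ for $X\notin S$.

*Proof.* Write $W_X=(1-\rho)1_{q=0}+\rho\Psi_X$. Then $\Psi_X(0)=1$ and $\sum_{q\ne0}\Psi_X\le1$. Hence $\Psi_X(q)$ is an average of $e^{i\phi_X\cdot q}$ over a symmetric random angle $\phi_X$.

Expand the product, and let $Z_S(t)$ denote $Z(0,t)$ in the model with set $S$. By (3), the average of $Z_S(\phi+t)$ over $\phi$ is at least $\chi_S(t)$ times the average $\bar Z_S$ of $Z_S(\phi)$. Therefore
$$\chi(t)\ge\sum_S\pi(S)\chi_S(t),\qquad \pi(S)\propto\Big(\frac{\rho}{1-\rho}\Big)^{|S|}\bar Z_S .$$

For $X\notin S$, split $\bar Z_{S\cup\{X\}}$ according to the value of $q_X$. By (5) it is at most $\sum_q\Psi_X(q)\bar Z_S\le2\bar Z_S$. So, under $\pi$, each $X$ belongs to $S$ with conditional probability at most $2\rho$, whatever the other choices are. Hence $\pi$ is stochastically dominated by the independent choice. By Lemma 1, $\chi_S$ decreases with $S$. ∎

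## IV. Phase Locking without Vortices

In this section there is one phase $\psi$, with stiffness $K'$, coupling $V_w(\psi_x)$ and no vortices. We assume $\Delta=1/4\pi K'<2$, fix $0<\mu<2-\Delta$, and put $\ell=w^{-1/\mu}$. Constants do not depend on $w$.

We use two elementary lattice constructions.

*Radial flow.* Take a site in the central half of a square of side $r$. There is a unit flow $F$ from this site to the uniform distribution on the left side, with $|F_e|\le C/(1+d)$ at distance $d$. The sum of $F_e^2$ beyond distance $d\ge1$ is at most $(2\pi)^{-1}\ln(r/d)+C$. One discretizes the radial field and adds a correction of size $O(1/r)$ on each bond.

*Flattening.* Let $I$ be a square and $I^+$ the concentric square of triple side. We call the bonds of $I^+$ not inside $I$ the collar. Let $\bar\psi$ be the mean of $\psi$ on $I^+\setminus I$, and set
$$\psi^*=\bar\psi+(\psi-\bar\psi)\min\{1,\operatorname{dist}(x,I)/\operatorname{side}I\}.$$
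The Poincaré and trace inequalities give $\|d\psi^*\|_{I^+}\le C\|d\psi\|_{\rm collar}$. They give the same bound for the difference between $\bar\psi$ and the mean of $\psi$ over one side of $I$.

Consider a free square whose side $r$ is a power of two. Let $Y$ and $Y'$ be the means of $\psi$ over its left and right sides. Put $h(r)=\langle\cos Y\rangle$ and $\nu(r)=\operatorname{Var}(Y'-Y)$.

**Lemma 4.** $h(r)\ge c\min(1,wr^\mu)$.

*Proof.* Let $D$ and then $B$ be large powers of two. In the central half of a square of side $Br$, place about $(B/2D)^2$ squares of side $r$ at spacing $Dr$. We call them islands. Drop the couplings outside the islands. Relax the constraints so that island $i$ is attached to the outside only through its mean $Y_i$. The outside is then a Gaussian field, in which we put $\sigma_i=Y_i-Y$.

The variance of $\sigma_i$ is the supremum of $\sigma_i^2/K'\|d\psi\|^2$ over outside fields. Flatten $\psi$ on all islands, and pair $d\psi^*$ with the radial flow from the center of island $i$. The collars carry at most $C+CD^{-2}\ln B$ of $\|F\|^2$. Hence
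$$\operatorname{Var}\sigma_i\le\frac{(1+CD^{-2})\ln B}{2\pi K'}+C .$$

By Lemma 2 we may replace island $i$ by $V_v(Y+\sigma_i)$, where $v=\min\{h(r)/3,B^{-2}\}$. Expand in the charges $P_i$ and integrate over $Y$. The denominator of $\langle\cos Y\rangle$ is at most $(1+3v)^{B^2}\le e^3$. All terms of the numerator are positive, and those with a single charge give $v\sum_ie^{-\operatorname{Var}\sigma_i/2}$. For $D$ and $B$ large this yields
$$h(Br)\ge B^\mu\min\{h(r),B^{-2}\}.$$
For $r<B$, keeping a single coupling gives $h(r)\ge cw$. Iteration proves the lemma. ∎

**Lemma 5.** $\nu(r)\to0$ as $r/\ell\to\infty$, uniformly in $w$.

*Proof.* The variable $X=Y'-Y$ is $r^{-1}$ times the sum of $\omega$ over the horizontal bonds. Cut a square of side $mr$ into $m^2$ squares of side $r$. Then $X$ is $m^{-1}$ times the sum of their variables $X$, plus a contribution of the connecting bonds. By Lemma 1,
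$$\langle e^{tX}\rangle_{mr}\le\langle e^{tX/m}\rangle_r^{\,m^2}\,e^{t^2/2K'r}.\tag6$$
In particular, $\nu(r)+2/K'r$ is nonincreasing and at most $3/K'$.

Suppose that $\nu$ stays above a positive constant along a sequence with $r/\ell\to\infty$. The number of scales between $\ell$ and $r$ diverges. By the pigeonhole principle, and after passing to a subsequence, we can find intermediate scales $r'$ and $mr'$ such that $r'/\ell\to\infty$, $m\to\infty$, and $\nu(r')$ and $\nu(mr')$ have the same limit $v>0$. (This use of subadditivity is familiar in homogenization [17].)

Since $X$ is symmetric and uniformly sub-Gaussian, the right side of (6) at these scales tends to $e^{vt^2/2}$. Equation (4) gives the same lower bound. Thus $X$ at scale $mr'$ converges in law to a normal variable of variance $v$.

Now fix a power of two $N\ge2$, and divide the left and right sides into $N$ segments each. Then $NX$ is a signed sum of the $2N$ segment means. Cut out the $2N$ small squares based on these segments. Lemmas 1 and 4 give $\langle\cos NX\rangle\ge c^{2N}$. In the limit $e^{-N^2v/2}\ge c^{2N}$, which is false for large $N$. ∎

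Let $F^0$ be a flow which is constant on each of several disjoint vortex-free squares and zero elsewhere. Suppose that $\nu(r)\le\nu_0$ for these squares. Cutting them out gives, for any flow $F$,
$$\operatorname{Var}(F\cdot\omega)\le8\nu_0\|F^0\|^2+2\|F-F^0\|^2/K'.\tag7$$

Consider a free square ring with radii $r$ and $2r$. Let $W_{\rm ring}(u)\le1$ be the relative weight of winding number $u$. When $u$ is summed, the ring is a Gaussian model, and $2\pi u=F\cdot\omega$ for the uniform circulating unit flow $F$. We have $\|F\|\le C$, and $F$ is well approximated in norm by a flow $F^0$ on squares whose side is a small fraction of $r$. Hence (7) and Lemma 5 give $\operatorname{Var}u\to0$, and so
$$\sum_{u\ne0}W_{\rm ring}(u)\to0\qquad(r/\ell\to\infty).\tag8$$

## V. Renormalization Group Analysis

We consider a phase model with small $p$, under the hypothesis
$$\Delta_c<2<\Delta_s,\quad\text{and either}\quad\Delta_v>2\quad\text{or}\quad \ln\frac1w\le\lambda\ln\frac1p\ \text{ with }\ (2-\Delta_v)\lambda<2-\Delta_c .\tag9$$
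We choose $\delta$ small, then $\gamma$ small, and then $p$ small. Section IV is applied with $K'=(1-\delta)\kappa/|a|^2$ and $\mu=2-\Delta_c/(1-\delta)-\delta$. The scales are
$$L_0=1,\qquad L_{j+1}=R_jL_j,\qquad R_j=\lfloor(L_j/p)^\gamma\rfloor .$$
The symbol $o(1)$ refers to $R_j\to\infty$. Since $R_j\ge\lfloor p^{-\gamma}\rfloor$, such terms are small for all $j$.

The *level-$j$ model* has lattice spacing $L_j$, stiffness $\kappa_j$, coupling $w_j$, and a random set $S_j$ of points in the plane. Each point of $S_j$ carries an arbitrary vorticity in $M$ at no cost, and there are no other vortices. Sites within distance $4L_j$ of $S_j$ are deleted. Distances are taken in the maximum norm.

Lemmas 3 and 1 bound the original $\chi$ below by the average of $\chi$ at level $0$. Here $\kappa_0=\kappa$ and $w_0=w$, and $S_0$ contains each plaquette independently with probability $p$.

We pass from level $j$ to level $j+1$ in two steps, using $L_j$ as the unit of length and writing $R=R_j$. At each level the sample is shrunk by $30L_{j+1}$, so that no construction meets its boundary.

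### A. Removal of isolated vortices

A *cluster* is a subset $X$ of $S_j$ of diameter at most $100$, whose distance from the rest of $S_j$ exceeds $20R$. Let $q_X$ be its total vorticity.

Around one point of $X$ we place square rings with radii $r$ and $2r$, for $r\approx R^\delta,4R^\delta,16R^\delta,\dots$ up to $R^{2\delta}$. We assign them in turn to the vectors $a\in\mathcal A$. In a ring assigned to $a$ we keep only the field $a\cdot\theta$, with stiffness $K'$ and coupling $w_j$. This is allowed because $|\omega|^2\ge(a\cdot\omega)^2/|a|^2$. All other terms inside the square $I_X$ of radius $4R^{2\delta}$ are dropped. Integrating over a ring now gives the factor $W_{\rm ring}(a\cdot q_X)$.

Next, let $F$ be the circulating unit flow whose stream function is logarithmic between the Euclidean radii $8R^{2\delta}$ and $R$. Then $F\cdot\omega=\pm2\pi q_X$ and
$$\|F\|^2=\frac{2\pi+o(1)}{(1-2\delta)\ln R}.$$
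We separate the term $\kappa_j|F\cdot\omega|^2/2\|F\|^2$ from the energy of this annulus. The remainder is nonnegative. This is the annulus estimate of the vortex-ball method [18].

The cluster has thereby acquired the factor
$$W_X(q)=e^{-2\pi^2\kappa_j|q|^2/\|F\|^2}\prod_{\rm rings}W_{\rm ring}(a\cdot q).$$
We shall see that $\kappa_j\ge(1-\delta)\kappa$. Thus $\sum_{q\ne0}W_X(q)\le\rho_j$, where we may always take
$$\rho_j=R_j^{-\Delta_v+O(\delta)}.\tag{10}$$

Suppose that $w_j\ge R_j^{-o(1)}$. Then (8) applies to every ring, and each $a$ has a number of rings proportional to $\ln R$. Any $q$ not orthogonal to $\mathcal A$ is therefore suppressed by an arbitrarily large power of $R$. In this case we may take
$$\rho_j=R_j^{-\Delta_s+O(\delta)}+R_j^{-B_j},\qquad B_j\to\infty\ \text{ as }R_j\to\infty .\tag{11}$$
Equation (10) is the estimate for independent vortices, and (11) is the estimate for strings.

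We apply Lemma 3. Each cluster survives independently with probability $2\rho_j$, and otherwise it becomes neutral. For a neutral cluster the separated term vanishes. Its annulus thus has its full energy again, and only the hole $I_X$ remains.

We let $S_{j+1}$ consist of the surviving clusters and of all points of $S_j$ which are not in a cluster. The annuli of the survivors are deleted.

### B. Change of scale

Put $\eta=(\ln R)^{-1/4}$. Divide the lattice into cells of side $R$, and keep the cells $z$ whose centers are farther than $4R$ from $S_{j+1}$.

In each kept cell, choose one island for every $a\in\mathcal A$. An island is a square whose side is a power of two between $\eta R$ and $2\eta R$. The tripled islands lie in the cell, and are disjoint from each other and from the tripled neutral holes. Flatten $\theta$ on all islands and neutral holes. This is possible because the circulation around each of them is zero.

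Let $\Theta_z$ be the mean of the flattened field $\theta^*$ over the cell $z$. Let $\Omega$ be the difference of these means for adjacent cells, computed in a common real lift. Then $\Omega\equiv d\Theta$ modulo $2\pi$, and the only vortices of $\Omega$ are those of $S_{j+1}$.

The linear map $d\theta^*\mapsto\Omega$ has norm at most $1$ by the Cauchy-Schwarz inequality, and its matrix elements are at most $1/R$. The tripled squares cover at most $C\eta^2R^2$ bonds per cell. On fields supported there, the map therefore has norm at most $C\eta$. Together with the flattening estimate, this gives
$$\|\Omega\|\le(1+C\eta)\|\omega\|_{\text{outside islands and holes}} .$$

Let $\sigma_{z,a}$ be the mean of $a\cdot\theta$ over the left side of the corresponding island, minus $a\cdot\Theta_z$. The Poincaré inequality in the cell gives $\sum\sigma_{z,a}^2\le C\eta^{-2}\|\omega\|^2$. We use a fraction $\eta$ of the energy for this bound, and obtain
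$$\|\omega\|^2\ge(1-\eta)\|\omega\|^2_{\rm islands}+(1-C\eta)\|\Omega\|^2+c\eta^3\sum\sigma_{z,a}^2 .\tag{12}$$

We apply Lemma 1 with the right side of (12). In each island we keep only the field $a\cdot\theta$ and its couplings. The island is then a free square, tied to $a\cdot\Theta_z$ through an independent normal variable $\sigma_{z,a}$ of variance at most $C\eta^{-3}$. Lemmas 2 and 4 replace it by a factor $V_{w_{j+1}}(a\cdot\Theta_z)$. Since $e^{-C\eta^{-3}}=R^{-o(1)}$, we arrive at the level-$(j+1)$ model with
$$\kappa_{j+1}=\big(1-C(\ln R_j)^{-1/4}\big)\kappa_j,\qquad w_{j+1}=R_j^{-o(1)}\min(1,w_jR_j^\mu).\tag{13}$$
The numbers $\ln R_j$ grow geometrically. Hence $\kappa_j\ge(1-\delta)\kappa$ for all $j$ when $p$ is small.

### C. Solution of the recursion

Put $p_j=L_j^2\sup_x\mathbb P(x\in S_j)$. We estimate it by the method of sparse sets [19].

Attach the survival coin of each cluster to its lexicographically first point. By induction, the event $x\in S_j$ then depends only on the random data within distance $22L_j$ of $x$. A point of $S_j$ which is not in a cluster has another point of $S_j$ at a distance between $50L_j$ and $21L_{j+1}$. The events for two such points are independent. Hence
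$$p_{j+1}\le2\rho_jR_j^2\,p_j+CR_j^4\,p_j^2 .\tag{14}$$

Equations (13) and (14) are our RG equations. From (13),
$$w_j\ge R_j^{-o(1)}\min(1,wL_j^{\mu-\delta}).$$
Let $j_1$ be the first level with $wL_j^{\mu-\delta}\ge1$. We use (10) for $j<j_1$ and (11) for $j\ge j_1$. We claim that
$$p_j\le R_j^{-10}\qquad\text{for all }j.\tag{15}$$
As long as (15) holds, the last term of (14) is at most $R_j^{-5}p_j$.

If $\Delta_v>2$, then every step multiplies $p_j$ by at most $R_j^{-\delta_1}$, for some $\delta_1>0$.

Otherwise the second alternative of (9) holds. For $j\le j_1$ we then have
$$p_j\le pL_j^{2-\Delta_v+O(\delta)},\qquad L_{j_1}\le p^{-\lambda/(2-\Delta_c)-O(\delta)-O(\gamma)} .$$
By (9), $p_j\le p^{\delta_2}$ up to level $j_1$, for some $\delta_2>0$. From level $j_1$ on, every step multiplies $p_j$ by at most $R_j^{-\delta_1}$, because $\Delta_s>2$.

In both cases $p_j\le(p/L_j)^{\delta_3}$, where $\delta_3>0$ can be chosen independently of small $\gamma$. Taking $\gamma<\delta_3/10$ closes the induction and proves (15).

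## VI. KT Transition by Vortex Strings and by Independent Vortices

### A. Proof of part (a)

For the upper bound, restrict the film to equal phases in all layers and to zero vorticity. By Lemma 1 this raises $G$. The result is a Gaussian field of stiffness $nK$, whose correlation is at most $C|x|^{-1/2\pi nK}=C|x|^{-\tau/4n}$.

For the lower bound we check (9) in the first row of Table I. The inequalities $\Delta_c<2<\Delta_s$ hold because $\tau<8$ and $\tau<n$. If $\tau<1$, then $\Delta_v>2$. Otherwise $s$ is finite and $\ln w/\ln p\to\tau s$. The remaining condition is
$$(2-2/\tau)\,\tau s<2-\tau/4,\tag{16}$$
which is exactly $\tau<n^*$.

Take $|x|$ large, and define $j_*$ by $L_{j_*}\le|x|<L_{j_*+1}$. Consider the event that, for every $j\le j_*$, no point of $S_j$ lies within $30L_{j+1}$ of $0$ or $x$. By (15) its probability is at least $1-C\sum_jR_j^{-8}\ge1/2$. Outside this event we use $\chi\ge0$.

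On this event, at each level $j<j_*$ we add two islands to the construction of Sec. V B. They are centered at the two marked sites, and they retain all $n$ phases and all couplings. Let $Y_1$ be the mean of the first phase over the left side of such an island. At the marked site,
$$\theta_1=\Theta_{z,1}+(Y_1-\Theta_{z,1})+(\theta_1-Y_1).$$
Equation (12) still holds, with $Y_1-\Theta_{z,1}$ included among the variables $\sigma$. By Lemma 1 we may treat the three terms as independent. The first is the marked phase of the next level. The second costs a factor $R_j^{-o(1)}$.

The third term is $F\cdot\omega_1$ up to sign, where $F$ is the radial flow. Write $\omega_1$ as the layer average $\bar\omega$ plus a linear combination of the $a\cdot\omega$. Since $|\omega|^2\ge n\bar\omega^2$,
$$\operatorname{Var}(F\cdot\bar\omega)\le\frac{(1+O(\delta))\ln R_j}{2\pi nK}.$$

For $j\ge j_1$ the locking length $w_j^{-1/\mu}$ is $R_j^{o(1)}$. On the dyadic annuli far beyond this length, we approximate $F$ by flows which are constant on squares. Then (7) and Lemma 5 give $\operatorname{Var}(F\cdot(a\cdot\omega))=o(\ln R_j)$.

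By (4), the two marked sites together cost at most a factor $R_j^{-\tau/4n-O(\delta)}$ at each level $j\ge j_1$. The finitely many earlier levels cost a positive constant.

At level $j_*$ both sites lie in a square without vortices, of side of order $R_{j_*}$. Dropping the couplings there gives a factor at least $cR_{j_*}^{-C}$, where $R_{j_*}\le(|x|/p)^\gamma$. Multiplying all factors,
$$G(x)\ge c\,|x|^{-\tau/4n-O(\delta)-O(\gamma)} .$$
Since $\delta$ and $\gamma$ can be taken arbitrarily small, part (a) follows. ∎

### B. Proof of parts (b) and (c)

In the dual model, multiply the two extra vorticities by an integer $N$, and sum over $N$ with weight $e^{-N^2}$. The probability of $N$ is proportional to $e^{-N^2}\langle\cos N(\theta_{0,1}-\theta_{x,1})\rangle$. Therefore
$$G(x)\le3\,\mathbb P(N\text{ odd})=\tfrac32\big(1-\langle\cos\pi N\rangle\big).\tag{17}$$
Every operation which lowers $\chi$ raises the right side. We keep only the square of radius $|x|/2$ around the origin. We let the origin carry an arbitrary vorticity in $\mathbb Z^n$, and $N$ is the sum of its components.

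For part (b), we first lock all layers rigidly and, if necessary, increase $E_c$ to a positive value. Both changes raise $G$. This gives one layer of stiffness $nK$. Its dual has $\Delta_c=2n/\tau<2$ and no vortices other than $N$. Cut out disjoint rings of radii $r=4^i$ and $2r$ around the origin. Each has winding number $N$, so
$$\mathbb P(N\ne0)\le\prod_{\rm rings}\sum_{u\ne0}W_{\rm ring}(u).$$
The number of rings is proportional to $\ln|x|$, and the factors tend to zero by (8). This proves (b).

For part (c) we check (9) in the second row of Table I. Since $\tau>n^*\ge1$, we have $\Delta_c<2$. If $\tau>8$, then $\Delta_v>2$. Otherwise $s>0$ and $\ln w/\ln p\to1/\tau s$. The remaining condition is the reverse of (16), namely $\tau>n^*$.

We run the recursion with the origin always kept in $S_j$, and we never test its cluster. Membership in $S_j$ is unchanged for points farther than $22L_j$ from the origin. For large $|x|$, we stop at the level $j\ge j_1$ with $1000L_{j+1}\le|x|<1000L_{j+2}$.

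The origin fails to belong to a cluster with probability at most $CR_j^2p_j$. If it belongs to a cluster $X$, then $N$ is the sum of the components of $q_X$, because the other points have vorticity in $M$. We apply the ring construction to $X$. No nonzero vector of $\mathbb Z^n$ is orthogonal to all of $\mathcal A=\{e_k\}$. Hence (5) and the proof of (11) give $\mathbb P(q_X\ne0)\le R_j^{-B_j}$. By (17),
$$G(x)\le CR_j^2p_j+3R_j^{-B_j}.$$

It remains to estimate $p_j$. Put $\beta_j=\ln(1/p_j)/\ln R_j$, so that $\beta_j\ge10$. For $j\ge j_1$, (11) and (14) give
$$\beta_{j+1}\ge\frac{\min(\beta_j+B_j-3,\ 2\beta_j-5)}{1+2\gamma}.$$
Since $B_j\to\infty$, it follows that $\beta_j\to\infty$. Finally, $|x|$ is bounded by a fixed power of $R_j$. Thus $G$ decays faster than any power, which proves (c). ∎

## VII. Discussion and Conclusion

We first compare the result with Ref. [4]. There the stiffness is $J(T)=J(0)(1-T/T_{c0})$, and the transition temperature is written as
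$$T_c(n)=\frac{T_{c0}}{1+\epsilon_\infty T_{c0}/nT_\Lambda},\qquad T_\Lambda=\frac{\pi J(0)}2 .$$
Here $\epsilon_\infty$ denotes the dielectric factor which was computed numerically. Our theorem depends only on the dimensionless parameters $\tau$, $E$ and $\Lambda$. If $E$ and $\Lambda$ are independent of temperature, it determines this factor in the dilute limit:
$$\epsilon_\infty\to\max(1,\ n/n^*).$$

The string picture is confirmed at every temperature covered by part (a). There the correlation exponent is that of a film of total stiffness $nJ$, however weak the interlayer coupling is. The crossover from independent vortices to strings occurs at the level $j_1$, that is, at a length of about $(J/J_\perp)^{1/(2-\tau/4)}$. This replaces the crossover length obtained from the unrenormalized $r^2$ energy.

The value of $T_c$ is set by the strings only for $n\le n^*$. For $n>n^*$, the independent vortices proliferate before the layers can lock, at a temperature where strings would still be tightly bound. The limit of $T_c(n)$ then no longer depends on $n$, and it equals the estimate of Horovitz for the infinite stack [7]. In particular, when both $E$ and $\Lambda$ are large, the law $T_c=nT_0$ cannot extend beyond eight layers.

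The two branches differ in the correlation exponent just below $T_c$. It approaches $1/4$ for $n\le n^*$, but only $n^*/4n$ for $n>n^*$. In the second case, any approach to the universal value is confined to a temperature interval which shrinks to zero. If one accepts the usual dynamical theory of $V\propto I^\alpha$ [20], which we have not proved, then $\alpha-1$ appears to drop from $2n/n^*$ rather than from $2$.

The theorem has definite limits. It is asymptotic in the core energy at fixed $n$, and we give no rate of convergence. It does not describe the critical point itself at finite $E_c$, and it neglects magnetic screening. We therefore make no numerical fit to the data on Bi$_2$Sr$_2$CaCu$_2$O$_{8+\delta}$.

In conclusion, the two-regime RG for independent vortices and vortex strings has been turned into the inequalities (10)–(14). Applied to the film and to its dual, they give matching lower and upper bounds on the transition temperature. For dilute vortices and weak Josephson coupling, $T_c(n)/T_0$ tends to $\min(n,n^*)$.
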